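\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\wsd}{\mathrm{wsd}}
\setlist[enumerate]{label=(\alph*),leftmargin=*,itemsep=0pt,topsep=2pt}

\begin{document}

\title{A short proof that IC-planar graphs have\\ weak-strict degeneracy at most $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He, Li, Wang and Yang recently proved that every IC-planar graph has weak-strict degeneracy at most $6$, and so is $6$-choosable, $6$-DP-colorable and $6$-paintable. We give a shorter, self-contained proof. Their induction carries an independent set of boundary vertices of low value, and ends with an analysis of configurations next to a precolored path. Ours needs neither. It removes the whole outer layer in one sweep, after which every remaining vertex has lost at most two units. The layer vertices that could spoil this bound are saved once and deleted last.
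\end{abstract}

\section{Introduction}
Weak degeneracy is a refinement of degeneracy due to Bernshteyn and Lee~\cite{BL}. Let each vertex $v$ of a graph $G$ carry an integer \emph{value}, initially $f(v)$. The operation $\mathrm{Delete}(u)$ removes $u$ and decreases the value of each of its neighbors by one. If a neighbor $w$ currently has a smaller value than $u$, we may instead apply $\mathrm{DelSave}(u,w)$, which differs only in leaving the value of $w$ unchanged; we then say that $u$ \emph{saves} $w$. The graph is \emph{weak-strictly $f$-degenerate} if these operations can remove all its vertices while every value stays at least $1$. The least constant $f$ for which this is possible is the \emph{weak-strict degeneracy} $\wsd(G)$. It exceeds the weak degeneracy by one, and it is an upper bound on the list chromatic number, the DP-chromatic number and the paint number~\cite[Proposition~1.3]{BL}.

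Planar graphs are $5$-choosable by a theorem of Thomassen~\cite{Th}. Bernshteyn, Lee and Smith-Roberge~\cite{BLS} showed that they even satisfy $\wsd\le5$, by adapting an induction of Dvo\v{r}\'ak, Lidick\'y and Mohar~\cite{DLM}.

A graph is \emph{IC-planar} if it has a drawing in which each edge is crossed at most once and no two crossing pairs of edges have an end in common. The class goes back to Albertson~\cite{Al}. Its members are $5$-colorable (Kr\'al' and Stacho~\cite{KS}) and $6$-choosable (Yang, Wang, Wang and Lih~\cite{YWWL}). The second result was recently strengthened as follows.

\begin{theorem}[He, Li, Wang and Yang~\cite{HLWY}]\label{thm:main}
If $G$ is IC-planar, then $\wsd(G)\le6$. In particular, $G$ is $6$-choosable, $6$-DP-colorable and $6$-paintable.
\end{theorem}

The proof in~\cite{HLWY}, the only one we know of, extends the argument of~\cite{BLS} to graphs with crossings. It deletes a few boundary vertices at a time and maintains an independent set of boundary vertices of value $3$. Keeping this set independent requires a triangulation step, several lemmas on $2$-chords and their crossed variants, and a series of reducible configurations.

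We give a proof with a single deletion step. Since every vertex starts at $6$, we can let each boundary vertex have lost two units, and delete the whole boundary at once. The only obstacle is an inner vertex with three or four consecutive neighbors on the boundary. The middle ones among these neighbors have value equal to their degree, so one save lets us postpone them to the very end, where they do no harm.

Several ingredients are borrowed. Enclosing each crossing in a $4$-cycle is as in~\cite{YWWL,HLWY}; see also~\cite{Br}. Precoloring three boundary vertices and splitting along chords and $2$-chords is as in~\cite{DLM,BLS,HLWY}. Postponing a vertex whose value exceeds its degree is also standard~\cite{HLWY,DS}. What is new is the sweep of Section~\ref{sec:sweep} and the inductive statement that supports it. No result of these papers is used in the proof that $\wsd(G)\le 6$.

\section{Preliminaries}
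Values never increase, so a sequence of operations keeps all values at least $1$ as soon as each vertex has value at least $1$ when it is deleted. We use two well-known facts; the first is essentially \cite[Lemma~2.1]{BL}.

\begin{lemma}[monotonicity]\label{lem:mono}
If $G$ is weak-strictly $f$-degenerate and $g\ge f$, then every spanning subgraph of $G$ is weak-strictly $g$-degenerate.
\end{lemma}
\begin{proof}
Run the same sequence, replacing a save that is no longer available by a plain deletion. The inequality $g\ge f$ between current values persists. Indeed, if $u$ can no longer save $w$, then either the edge $uw$ is absent, or $g(w)-1\ge g(u)-1\ge f(u)-1\ge f(w)$.
\end{proof}

\begin{lemma}\label{lem:tree}
If $f(v)\ge\deg_G(v)$ for all $v$, with strict inequality at some vertex of each component, then $G$ is weak-strictly $f$-degenerate.
\end{lemma}
\begin{proof}
In each component, delete the vertices in order of decreasing distance from such a vertex.
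\end{proof}

\section{From IC-planar graphs to rooted drawings}
Graphs are simple and are drawn on the sphere. A \emph{kite} is a copy of $K_4$ in which four uncrossed edges, the \emph{sides}, bound a disc that contains nothing but the other two edges, the \emph{diagonals}, which cross once.

\begin{lemma}\label{lem:kites}
Every IC-planar graph is a spanning subgraph of a graph that can be drawn so that each crossing belongs to a kite and the kites are pairwise vertex-disjoint.
\end{lemma}
\begin{proof}
Take an IC-planar drawing. As usual, edges with a common end may be assumed not to cross. If $ac$ crosses $bd$, draw $ab,bc,cd,da$ closely along these two edges. If one of the four was already present, erase the old copy; it was uncrossed, since different crossings have no end in common.
\end{proof}

\begin{definition}
A \emph{rooted drawing} is a drawing of a graph $G$ with a distinguished vertex $o$, such that each crossing belongs to a kite and no vertex other than $o$ lies in two kites. An uncrossed edge at $o$ has \emph{weight} $2$, and all other edges have weight $1$. Let $d(v)$ be the total weight of the edges at $v$. For $X\subseteq V(G)\setminus\{o\}$ and $v\in X$, put
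\[
f_X(v)=6-(\text{total weight of the edges from $v$ to $V(G)\setminus X$}).
\]
The set $X$ is \emph{removable} if $G[X]$ is weak-strictly $f_X$-degenerate. The empty set is removable.
\end{definition}

The root $o$ stands for the vertices deleted so far, and the weight of an edge $ov$ bounds the loss they have caused at $v$. Note that each vertex other than $o$ is incident with at most one crossed edge.

\section{The inductive statement}
A \emph{gate} in a rooted drawing is a cycle $C$ of length $3$ or $4$ through $o$ that does not cross itself, together with one of the two closed discs $\Delta$ that it bounds. The gate \emph{encloses} the vertices in the interior of $\Delta$. An edge that crosses $C$ is a \emph{stub}.

\begin{theorem}\label{thm:gate}
Let $Y$ be the set of vertices enclosed by a gate in a rooted drawing. Then there is a set $Z\subseteq Y$ of at most two vertices, each incident with a stub, such that $Y\setminus Z$ is removable.
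\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:mono} and~\ref{lem:kites}, we may assume that $G$ is drawn as in Lemma~\ref{lem:kites}. Draw a new triangle, disjoint from $G$, in a face outside the kites, and take one of its vertices as the root. This gives a gate that encloses $Y=V(G)$ and has no stubs. So $Y$ is removable, and $f_Y\equiv6$.
\end{proof}

\begin{remark}
The inductive statement of~\cite{HLWY} also contains the bound $\wsd\le5$ for planar graphs. Theorem~\ref{thm:gate} does not: it uses the sixth unit at every vertex, which is the source of the simplification.
\end{remark}

\section{Proof of Theorem~\ref{thm:gate}}

\subsection{Conventions and small gates}
We write $C=oxuz$, or $C=oxz$ if $C$ is a triangle; in the latter case all references to $u$ are to be ignored. A vertex of $Y$ is a \emph{rim vertex} if it is joined to $o$ by an edge lying in $\Delta$, and an \emph{inner vertex} otherwise. List $x$, the rim vertices and $z$ in the order of their edges around $o$ as
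\[
x=w_0,\ w_1,\ \dots,\ w_m,\ w_{m+1}=z .
\]
We call $w_i$, where $0\le i\le m+1$, \emph{hidden} if the edge $ow_i$ is crossed.

\begin{lemma}[small gates]\label{lem:small}
Suppose that $d(v)\ge6$ for all $v\in Y$, and that $|Y|\le2$ or there is no inner vertex. Then:
\begin{enumerate}
\item there is no inner vertex, $m\le2$, and $m=0$ if $C$ is a triangle;
\item each rim vertex $w_i$ has $d(w_i)=6$, has uncrossed edges to $o,w_{i-1},u,w_{i+1}$, and is incident with a stub;
\item if $m=2$, then one of $ox,xu$ is crossed, and one of $oz,zu$ is crossed.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|Y|\le2$, an inner vertex has at most one edge to $Y$, three edges to $C-o$ and one stub, of total weight at most $5$. So in either case there is no inner vertex.

Suppose that $\Delta$ contains an uncrossed edge $w_iw_j$ with $j\ge i+2$, and choose it with $j-i$ least. The uncrossed edges at $w_{i+1}$ cannot leave the triangle $ow_iw_j$, so they all end in $\{o,w_i,w_{i+2}\}$. Then $d(w_{i+1})\le5$, a contradiction.

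Hence the uncrossed edges at a rim vertex $w_i$ all end in $\{o,w_{i-1},u,w_{i+1}\}$. As $d(w_i)\ge6$, all four are present, necessarily in this cyclic order, and $w_i$ also has a crossed edge. Two consecutive edges among the four are sides of its kite, so the other diagonal joins $o$ or $u$ to $w_{i-1}$ or $w_{i+1}$. We have just seen that the edges from $o$ and $u$ to rim vertices are uncrossed. So either $i=1$ and that diagonal is $ox$ or $xu$, or $i=m$ and it is $oz$ or $zu$. All three statements follow.
\end{proof}

\subsection{The minimal counterexample}
Suppose that Theorem~\ref{thm:gate} is false, and take a counterexample with $|Y|$ minimum and then $|C|$ minimum. Erase everything outside $\Delta$, and complete each kite cut by $C$ with a new outer vertex of its own. This changes no function $f_X$ with $X\subseteq Y$. Now every edge with both ends in $\Delta$ lies in $\Delta$. In particular, no kite contains both $o$ and an inner vertex.

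\begin{claim}\label{cl:root}
We may assume that some rim vertex is not hidden.
\end{claim}
\begin{proof}
Suppose that no uncrossed edge joins $o$ to $Y$. Then each kite at $o$ contains two vertices of $C-o$, so there is at most one such kite, and any vertex of $C$ can serve as the root. Take as the new root a vertex of $C$ that has an uncrossed edge to $Y$. If there is none, then no kite meets both $C$ and $Y$, so no edge joins them, and we first add such an edge inside a face. The functions $f_X$ with $X\subseteq Y$ do not increase, so by Lemma~\ref{lem:mono} we still have a minimal counterexample.
\end{proof}

Call a gate \emph{smaller} if its disc lies in $\Delta$ and it either encloses fewer vertices than $C$ or is shorter than $C$.

\begin{claim}\label{cl:min}
No nonempty subset of $Y$ is removable. We have $d(v)\ge6$ for all $v\in Y$, and $|Y|\ge3$. Every smaller gate satisfies the conclusions of Lemma~\ref{lem:small}.
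\end{claim}
\begin{proof}
Let $X\subseteq Y$ be nonempty and removable, and let $Z$ be given by minimality for the gate $C$ in $G-X$. No edge has smaller weight in $G-X$ than in $G$. So, starting from $f_{Y\setminus Z}$, Lemma~\ref{lem:mono} lets us remove $Y\setminus(X\cup Z)$. This leaves the values $f_X$ on $X$, and we remove $X$. Thus $Y\setminus Z$ is removable, a contradiction.

In particular no single vertex is removable, that is, $d\ge6$ on $Y$. If $|Y|\le2$, then $Z=Y$ works by Lemma~\ref{lem:small}. Finally, the theorem holds for a smaller gate, and the removable set it provides is empty. So that gate encloses at most two vertices, and Lemma~\ref{lem:small} applies.
\end{proof}

\subsection{Chords and inner vertices}
An \emph{ear} is an edge $w_{k-1}w_{k+1}$ that crosses $ow_k$, where $1\le k\le m$.

\begin{claim}\label{cl:chords}
The vertex $u$ is adjacent neither to $o$ nor to a rim vertex. Every edge $w_iw_j\notin E(C)$ is either an ear, or an uncrossed edge with $|i-j|=1$ such that the triangle $ow_iw_j$ encloses no vertex.
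\end{claim}
\begin{proof}
An edge $ou$ would split $C$ into two smaller triangular gates, which enclose nothing, so $Y$ would be empty. An edge $uw_i$ with $1\le i\le m$ would split $C$ into the smaller gates $oxuw_i$ and $ow_iuz$. These have no inner vertices, so neither has $C$, and Lemma~\ref{lem:small} would give $|Y|\le2$.

If $w_iw_j$ crosses an edge at $o$, then it is an ear, since the three edges of a kite at $o$ are consecutive around $o$. Otherwise $ow_iw_j$ is a smaller triangular gate and encloses nothing. Hence $|i-j|=1$, and $w_iw_j$ is uncrossed, as an edge crossing it would have to end inside the triangle or at $o$.
\end{proof}

Looking at the sides of the relevant kite, we obtain the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If a rim vertex $w_k$ is hidden, then $w_{k-1}$ and $w_{k+1}$ are adjacent to it and to each other, and are not hidden. They are its only neighbors among $w_0,\dots,w_{m+1}$.
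\item\label{F2} A rim vertex incident with a stub has an uncrossed edge to $x$ or $z$, so it is $w_1$ or $w_m$.
\item\label{F3} If $z$ is hidden, then $w_m$ is not hidden and is incident with the stub crossing $oz$.
\end{enumerate}

Call $w_i$ a \emph{middle vertex} if some inner vertex is adjacent to all of $w_{i-1},w_i,w_{i+1}$.

\begin{claim}\label{cl:inner}
The neighbors of an inner vertex $y$ among $w_0,\dots,w_{m+1}$ are consecutive, and there are at most four of them. If there are four, then the first or the last is hidden, and $y$ is not incident with a stub. A middle vertex $w_i$ is not hidden, is adjacent to $w_{i-1}$ and $w_{i+1}$, and has $d(w_i)=6$.
\end{claim}
\begin{proof}
Let $w_h$ and $w_j$ be the first and the last of these neighbors; we may assume that $h<j$. Since $y$ is in no kite with $o$, the cycle $ow_hyw_j$ is a smaller gate, and its rim vertices are $w_{h+1},\dots,w_{j-1}$. Parts (a) and (b) of Lemma~\ref{lem:small} give the first and the last statement.

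Let $j=h+3$. At most one of $yw_h,yw_j$ is crossed, so $w_h$ or $w_j$ is hidden by part (c). If $y$ is incident with a stub of $C$, then neither edge is crossed, so both $w_h$ and $w_j$ are hidden. But then the kite of $y$ has an edge of $C$ as a diagonal, and so contains $x$ or $z$. That vertex is adjacent to $y$, so it is $w_h$ or $w_j$. It is not hidden, because its kite avoids $o$, a contradiction.
\end{proof}

\subsection{The sweep}\label{sec:sweep}
We will show that $Y$ is removable, contrary to Claim~\ref{cl:min}. Exchanging $x$ and $z$ if necessary, we assume:
\begin{equation}\label{eq:orient}
\text{if $z$ is not hidden, then $x$ is not hidden and $xu$ is not crossed.}
\end{equation}
Let $t=w_n$ be the last rim vertex that is not hidden. By \ref{F1}, either $n=m$, or $n=m-1$ and $tz$ is an ear. If $z$ is hidden, then $n=m$ by \ref{F3}.

\paragraph{The postponed vertices.}
Let $M$ be the set of middle vertices among $w_1,\dots,w_{n-1}$. Let $W_1$ be the union of those components of $G[M]$ that contain a neighbor of a hidden rim vertex. For $i=1,\dots,n-2$ in turn, put $w_i$ into $W_2$ if $w_i\in M\setminus W_1$ and $w_{i-1}\notin W_2$. The vertices of $W=W_1\cup W_2$ will be deleted last.

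\paragraph{The operations.}
Starting from the values $f_Y$, delete the vertices of $\{w_1,\dots,w_{n-1}\}\setminus W$ in this order, with the following saves.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} A hidden rim vertex with a neighbor in $M$ saves its first neighbor in $M$.
\item\label{S2} If $w_i\in W_2$, then $w_{i+1}$ saves $w_i$.
\end{enumerate}
The treatment of $t$ depends on the case. In each case we also name the set $R\supseteq W$ that will be merged into the root.
\begin{description}[itemsep=0pt,topsep=2pt]
\item[Case 1:] $z$ is not hidden. Delete $t$. Let $R=\{x,w_1,\dots,w_{n-1}\}$ if $|C|=4$, and $R=\{w_1,\dots,w_{n-1}\}$ if $|C|=3$.
\item[Case 2:] $z$ is hidden, $m\ge3$, $w_{m-1}\in M$, and $w_{m-2},w_{m-1}\notin W$. Let $w_{m-1}$ save $t$ when it is deleted, and do not delete $t$. Let $R=\{w_1,\dots,w_{m-1}\}$.
\item[Case 3:] $z$ is hidden and Case 2 does not apply. Delete $t$. Let $R=\{w_1,\dots,w_m\}$.
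\end{description}

\begin{claim}\label{cl:legal}
All these saves are available, each deleted vertex has value at least $1$ at its turn, and every component of $G[W]$ contains a saved vertex.
\end{claim}
\begin{proof}
After its edge to $o$ is counted, a rim vertex $w_i$ has $4$ units, or $5$ if it is hidden. By Claim~\ref{cl:chords}, before its turn it can lose a unit only to $w_{i-1}$, to $z$ if $i=m$, and to the other end of an ear or stub at $w_i$. So its value is at least $1$.

Let $w_k$ be as in \ref{S1}; then $k<n$. If $w_{k-1}\in M$, then $w_{k-1}\in W_1$ has not been deleted, so $w_k$ has value $5$ and $w_{k-1}$ has value at most $4$. Otherwise $w_{k-1}$ is $x$ or has been deleted, so $w_k$ has value $4$, while $w_{k+1}$ has value at most $3$ because of the ear. If both $w_{k-1}$ and $w_{k+1}$ are in $M$, they are in the same component. Thus every component of $G[W_1]$ receives a save.

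Let $w_i\in W_2$. Since $w_i\notin W_1$, neither of $w_{i-1},w_{i+1}$ is in $W_1$ or is a hidden rim vertex. By construction neither is in $W_2$. So $w_{i-1}$ is $x$ or has been deleted without saving $w_i$, and $w_i$ has value at most $3$. The vertex $w_{i+1}$ has no other save to make, and it has lost nothing: $w_i$ is still present, there is no stub at $w_{i+1}$ by \ref{F2}, and an ear at $w_{i+1}$ can only lead forward, to a rim vertex, since $i+1<n$. So its value is $4$.

In Case 2, $w_{m-1}$ has no other save to make. It has no stub by \ref{F2}, and no ear since it is in $M\setminus W_1$. So its value is $3$. The value of $t$ is $2$, because of $z$ and the stub in \ref{F3}.
\end{proof}

\begin{claim}\label{cl:two}
Every inner vertex $y$ has at most two neighbors in $R\setminus W$.
\end{claim}
\begin{proof}
By Claim~\ref{cl:inner}, the neighbors of $y$ in $R$ are consecutive, and there are at most four. Suppose that there are exactly three, $w_{i-1},w_i,w_{i+1}$. Then $w_i\in M$, and $w_{i-1}$ or $w_i$ is in $W$. This holds by the construction of $W_2$ if $i\le n-2$. Otherwise we are in Case 3 with $i=m-1\ge2$, and it holds because Case 2 does not apply.

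Suppose that there are four. The first or the last is hidden, and it is a rim vertex, since $z\notin R$, and $x\in R$ only if $x$ is not hidden. So the two middle ones lie in $W_1$.
\end{proof}

\subsection{The new gate}
Let $Y'$ be the set of vertices of $Y\setminus W$ that have not been deleted, so that $|Y'|<|Y|$. It consists of the inner vertices and at most one rim vertex $r$. This is $r=w_m$, of value $3$, in Case 1 with $n<m$, and $r=t$, of value $2$, in Case 2.

Form a drawing $G'$ as follows. In Case 1, if $tz$ is not an edge, draw it alongside the path $toz$. Erase the ears that cross edges $ov$ with $v\in R$. All these edges $ov$ are now uncrossed; contract them into $o$. Erase the loops, and every crossed edge at $o$ that is parallel to another edge. From each remaining class of parallel edges keep one, namely the side of a surviving kite if there is one.

A kite with two or more vertices in $R\cup\{o\}$ loses a diagonal in this process, and every kite that keeps both diagonals keeps its sides. So $G'$ is a rooted drawing, and $G'[Y']=G[Y']$. Let
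\[
C'=\begin{cases}
ouzt & \text{in Case 1 with $|C|=4$,}\\
oxzt & \text{in Case 1 with $|C|=3$,}\\
C & \text{in Cases 2 and 3.}
\end{cases}
\]
Here $ou$ is the image of $xu$, which is uncrossed by~\eqref{eq:orient}. The cycle $C'$ is a gate enclosing exactly $Y'$. Indeed, by Claim~\ref{cl:chords} the triangles $ow_iw_{i+1}$ enclose no vertex, so the choice among parallel edges is immaterial. The triangle $otz$ cut off in Case 1 is either of this kind or half of a kite.

Write $f'_X$ for the functions $f_X$ of $G'$. \emph{The current values on $Y'$ are at least $f'_{Y'}$.} For $r$ this is immediate. An inner vertex $y$ has lost one unit for each edge to $C'-o$, one for a stub if it has one, and one for each neighbor in $R\setminus W$. The last contribution is at most $2$ by Claim~\ref{cl:two}. If it is nonzero, then $oy\in E(G')$, and this edge has weight $2$ unless it is crossed, in which case $y$ has only one neighbor in $R$.

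By minimality, there is a set $Z'\subseteq Y'$ of vertices incident with stubs of $C'$ such that $Y'\setminus Z'$ is removable in $G'$. The only edge that can cross $C'$ without having crossed $C$ is $or$. So an inner vertex in $Z'$ is incident with a stub of $C$. That stub crosses an edge of $C-o$, and at most one edge of $C-o$ is crossed. Hence $Z'$ contains at most one inner vertex. By Claim~\ref{cl:inner}, its value is at least $6-3-1-1=1$: it loses at most three units to $w_0,\dots,w_{m+1}$, one to $u$ and one to its stub. Delete it, and then delete $r$ if $r\in Z'$, which is possible since $r$ had value at least $2$. The values on $Y'\setminus Z'$ are now at least $f'_{Y'\setminus Z'}$, so we can remove this set by Lemma~\ref{lem:mono}.

Only $W$ is left. Each $w\in W$ has $d(w)=6$, so its initial value $f_Y(w)$ was its degree in $G[Y]$. Its current value is therefore at least its degree in $G[W]$, and is larger if $w$ was saved. By Claim~\ref{cl:legal} and Lemma~\ref{lem:tree}, we can remove $W$. Thus $Y$ is removable, which contradicts Claim~\ref{cl:min} and proves Theorem~\ref{thm:gate}. \qed

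\end{document}
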